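# A short proof of the Minimal Resolution Conjecture on a general quartic surface, and on a general surface of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel used Gorenstein liaison to prove Mustață's Minimal Resolution Conjecture for points on a general quartic surface in $\mathbb P^3$. We give a short proof by degenerating the quartic to two quadrics. The argument uses no earlier case of the conjecture and works in every characteristic. It also proves the conjecture for a general surface of any degree $d\ge 2$.

## 1. Introduction

Let $k$ be an algebraically closed field, $R=k[x_0,\dots,x_3]$ and $V=R_1$. Let $S=\{f=0\}\subset\mathbb P^3$ be an irreducible surface of degree $d\geq 2$, and let $X$ be a general set of $n$ points of $S$. Put
$$A=R/(f),\qquad B=R/I_X,\qquad \beta_{i,j}=\dim\operatorname{Tor}_i^R(B,k)_j,$$
and define $e$ by $\dim A_{e-1}<n\le \dim A_e$. A nonzero form in $A$ does not vanish at a general point of $S$, so
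$$B_j=A_j\quad (j<e),\qquad B_j=H^0(\mathcal O_X(j))\quad (j\ge e).\tag{1}$$

Computing Tor with the Koszul complex shows that $A$ and $B$ have the same Betti numbers in the rows $j-i\le e-2$. The rows $j-i>e$ of $B$ vanish, because $B$ modulo a general linear form is zero in degrees above $e$. The *Minimal Resolution Conjecture* of Mustață [Mu] says that the two remaining rows have no redundant terms:
$$\beta_{1,e+1}\,\beta_{2,e+1}=0\qquad\text{and}\qquad \beta_{2,e+2}\,\beta_{3,e+2}=0.\tag{MRC}$$

**Previous results.** The corresponding statement for general points of $\mathbb P^3$ is due to Ballico and Geramita [BG]. Smooth quadrics were settled by Giuffrida, Maggioni and Ragusa [GMR]. Smooth cubics were treated by Casanellas [Ca] for certain $n$, and then by Migliore and Patnott [MP] and by Miró-Roig and Pons-Llopis [MRP]. The last paper also proves a weak form of the conjecture on special surfaces of each degree.

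Boij, Migliore, Miró-Roig and Nagel [BMMN] proved the conjecture for a general quartic in characteristic zero. Theirs is the only proof I know. It constructs a special quartic containing two arithmetically Cohen–Macaulay curves, using theorems of Ellingsrud and Perrin. It then runs an induction through two types of Gorenstein links, obtained from twisted anticanonical divisors on linked curves. The induction starts from [BG] and three further links. The authors note that their dimension counts do not give the required links when $d>4$.

**Theorem 1.** *Let $d\ge2$, and let $k$ have any characteristic. There is a nonempty Zariski open set of smooth surfaces $S\subset\mathbb P^3$ of degree $d$ such that, for every $n\ge3$, a general set of $n$ points of $S$ satisfies* (MRC).

The value $n=2$ must be excluded. Two points form a complete intersection of type $(1,1,2)$, which has $\beta_{1,2}=\beta_{2,2}=1$.

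**What is new.** The case $d=4$ is the main theorem of [BMMN], and our main purpose is to prove it simply. We restate (MRC) as an interpolation property of two bundles of rank three. On a quadric we check this property by placing points on twisted cubics. The key step, Lemma 4, shows that the property passes from two surfaces to their union, once one of them has been suitably moved.

Sections 2–4 prove the quartic theorem for each $n>20$; the smaller values belong to the range of [BG]. Section 5 applies the same lemmas to a cubic surface. This gives the small values without using [BG], all degrees $d$, and an open set of surfaces independent of $n$. To my knowledge, Theorem 1 is new for $d\ge5$, and for $d=4$ in positive characteristic.

**Sources of ideas.** The restatement in Lemma 2 is standard; see [HS], [Mu] and [FMP]. Lemma 5 is an instance of Hirschowitz's *méthode d'Horace* [Hi], and the last step of Lemma 4 is in the spirit of its differential version [HS]. The balanced splitting of the kernel bundle on rational normal curves was used for points on curves in [AFO] and [FL]. Apart from textbook facts, everything we use is proved below.

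## 2. Reduction to interpolation

Let $M=\Omega_{\mathbb P^3}(1)$ be the kernel of $V\otimes\mathcal O\to\mathcal O(1)$. We use the two bundles of rank three
$$E_1=M,\qquad E_2=\textstyle\bigwedge^2M\cong M^\vee(-1).$$
Throughout, $p\in\{1,2\}$, and $E$ denotes a twist $E_p(m)$. Bott's formula for $\Omega^p_{\mathbb P^3}$, which holds in every characteristic, gives
$$
\begin{aligned}
&H^0(E_p(m))=0\ \text{ for } m\le0,\qquad H^3(E_p(m))=0\ \text{ for } m\ge-3,\\
&H^i(E_p(m))=0\ \text{ for } i=1,2,\ \text{ unless } i=p \text{ and } m=-p.
\end{aligned}\tag{2}
$$

For a reduced surface $S=\{f=0\}$ of degree $d$, let
$$W_S(E)=H^0(\mathbb P^3,E)\big/f\,H^0(\mathbb P^3,E(-d))\ \subseteq\ H^0(E|_S).$$
Its dimension depends only on $E$ and $d$. By (2),
$$W_S(E)=H^0(E|_S)\quad\text{unless } E=E_1(d-1).\tag{3}$$
For a finite set $X$ and a bundle $F$, write $F|_X$ for the direct sum of the fibres of $F$ at the points of $X$.

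**Lemma 2.** *Let $X\subset S$ satisfy* (1), *and let $E=E_p(e)$. The evaluation map $W_S(E)\to E|_X$ has kernel of dimension $\beta_{p+1,e+p}$ and cokernel of dimension $\beta_{p,e+p}$.*

*Proof.* These two Betti numbers are the dimensions of the homology at the two middle terms of the Koszul complex
$$\textstyle\bigwedge^{p+2}V\otimes B_{e-2}\xrightarrow{\ \alpha\ }\bigwedge^{p+1}V\otimes B_{e-1}\longrightarrow\bigwedge^{p}V\otimes B_e\xrightarrow{\ \gamma\ }\bigwedge^{p-1}V\otimes B_{e+1}.$$
So they are the dimensions of the kernel and cokernel of the induced map $\operatorname{coker}\alpha\to\ker\gamma$.

The Koszul complex of sheaves is locally split exact, and $E$ is the kernel of $\bigwedge^pV\otimes\mathcal O(e)\to\bigwedge^{p-1}V\otimes\mathcal O(e+1)$. Hence $\ker\gamma=E|_X$ by (1).

Also by (1), the map $\alpha$ is the same for $B$ as for $A$. Since $\operatorname{Tor}_{p+1}^R(A,k)=0$, its cokernel is the image of $\bigwedge^{p+1}V\otimes A_{e-1}$ in $\bigwedge^pV\otimes A_e$. This image is $W_S(E)$, because exactness of the Koszul complex of $R$ shows that $\bigwedge^{p+1}V\otimes R_{e-1}$ maps onto $H^0(\mathbb P^3,E)$. Under these identifications the induced map is evaluation. ∎

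Let $U$ be a finite-dimensional space of sections of a rank three bundle $F$ on a reduced surface $S$. We say that $U$ **interpolates** if, for every $n$, there is a set $X$ of $n$ smooth points of $S$ such that $U\to F|_X$ has maximal rank. If $S$ is irreducible, a general $X$ then has this property. By Lemma 2:

> If $S$ is irreducible and both $W_S(E_1(e))$ and $W_S(E_2(e))$ interpolate, then (MRC) holds for $n$ general points of $S$ whenever $\dim A_{e-1}<n\le\dim A_e$.

Write $U(-X)$ for the kernel of $U\to F|_X$. We will use two simple observations.

* **(I1)** If $U\to F|_X$ is onto for a set $X$ of smooth points, and $U(-X)$ interpolates, then $U$ interpolates. Indeed, use subsets of $X$ for $n\le |X|$, and add points to $X$ for larger $n$.
* **(I2)** If $\dim U\le1$, then $U$ interpolates, since a nonzero section is nonzero at some smooth point. By (I1), $U$ also interpolates if $\dim U\le4$ and evaluation at one smooth point has maximal rank.

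**Lemma 3.** *Fix $E$ and $d$. The reduced surfaces $S$ of degree $d$ for which $W_S(E)$ interpolates form an open set.*

*Proof.* Let $w=\dim W_S(E)$. Only the finitely many values $n\le w$ matter, since injectivity persists when points are added.

For $n$ points $X\subset S$, maximal rank means that $H^0(\mathbb P^3,E)\to E|_X$ has rank at least $\min(w,3n)$. This is an open condition on the space of pairs consisting of a surface and an $n$-tuple of distinct smooth points on it. That space is smooth over the space of surfaces, so the projection is an open map. ∎

## 3. Gluing two surfaces

**Lemma 4.** *Let $S_1,S_2$ be smooth surfaces of degrees $d_1,d_2$. Suppose that*
$$W_1=W_{S_1}(E)\qquad\text{and}\qquad W_2=W_{S_2}(E(-d_1))$$
*interpolate. Then $W_S(E)$ interpolates for a general surface $S$ of degree $d_1+d_2$.*

*Proof.* Choose a general set $X_i\subset S_i$ of $\lfloor\dim W_i/3\rfloor$ points, and one more general point $z_i\in S_i$. Evaluation of $W_i$ on $X_i$ is onto. Its kernel $U_i$ has dimension $r_i\le2$ and injects into the fibre at $z_i$.

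*Positioning the surfaces.* The group $GL_4$ acts on $\mathbb P^3$ and on our bundles. Move $S_2$, together with $X_2$, $z_2$ and $U_2$, so that $z_2=z_1=:z$. Trivialize $\mathcal O(d_1)$ near $z$. The values of $U_1$ and $U_2$ at $z$ are then subspaces $U_1|_z$ and $U_2|_z$ of $E|_z$, of dimensions $r_1$ and $r_2$.

The stabilizer $P$ of $z$ is irreducible and acts transitively on $\mathbb P^3\setminus\{z\}$. It induces the full general linear group on $M|_z$, the space of linear forms vanishing at $z$. Hence it acts transitively on the subspaces of $E|_z$ of any given dimension. After moving $S_2,X_2,U_2$ again by a general element of $P$, we therefore have:

* (a) $S_1\ne S_2$, and $X_1\cap S_2=X_2\cap S_1=\varnothing$;
* (b) $\dim(U_1|_z+U_2|_z)=\min(3,r_1+r_2)$.

*Interpolating on the union.* Let $Y=S_1\cup S_2$, and let $f_1$ be the equation of $S_1$. The definition of $W$ gives an exact sequence
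$$0\to W_2\xrightarrow{\ f_1\ }W_Y(E)\to W_1\to0 .$$
By (a), the set $X=X_1\cup X_2$ consists of smooth points of $Y$, and $f_1$ vanishes nowhere on $X_2$. Evaluation maps this sequence to $0\to E|_{X_2}\to E|_X\to E|_{X_1}\to0$, and it is onto at both ends. By the snake lemma, $W_Y(E)\to E|_X$ is onto, and its kernel $U$ sits in an exact sequence
$$0\to U_2\xrightarrow{\ f_1\ }U\to U_1\to0 .$$
Thus $U$ has a basis $f_1u_1,\dots,f_1u_{r_2},v_1,\dots,v_{r_1}$, where the $u_i$ form a basis of $U_2$ and the $v_j$ restrict to a basis of $U_1$.

By (b), the values of the $u_i$ and $v_j$ at $z$ span a space of dimension $\min(3,r_1+r_2)$. All these sections are defined on $S_2$, so the same holds at a general point $y\in S_2$. There $f_1(y)\ne0$, so $U\to E|_y$ has maximal rank. Since $\dim U=r_1+r_2\le4$, the space $U$ interpolates by (I2). Then $W_Y(E)$ interpolates by (I1), and Lemma 3 completes the proof. ∎

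## 4. Quadrics and quartics

Call a rank three bundle $F$ on a smooth surface $S\subset \mathbb P^3$ **good** if $H^1(F)=0$ and $H^0(F)$ interpolates.

**Lemma 5.** *Let $C\subset S$ be a smooth curve and $Z\subset C$ a finite set such that $F|_C(-Z)$ has no cohomology. If $F(-C)$ is good, then so is $F$. Moreover, $H^0(F)\to F|_Z$ is then onto, with kernel $H^0(F(-C))$.*

*Proof.* The sequence
$$0\to F(-C)\to F\otimes\mathcal I_Z\to F|_C(-Z)\to0$$
gives $H^0(F\otimes\mathcal I_Z)=H^0(F(-C))$ and $H^1(F\otimes\mathcal I_Z)=0$. This proves the last assertion and shows that $H^1(F)=0$. Since $F(-C)=F$ away from $C$, (I1) shows that $H^0(F)$ interpolates. ∎

**Corollary 6.** *Let $\Gamma\subset S$ be a twisted cubic, and let $L$ be a line bundle on $S$ with $L\cdot\Gamma\ge1$. If $E_p\otimes L(-\Gamma)$ is good, then so is $E_p\otimes L$.*

*Proof.* The bundle $M|_\Gamma$ has rank $3$ and degree $-3$. It has no sections, because $\Gamma$ lies in no plane. Hence $M|_\Gamma\cong\mathcal O_{\mathbb P^1}(-1)^3$, and $E_p|_\Gamma\cong\mathcal O_{\mathbb P^1}(-p)^3$. Apply Lemma 5 with $Z$ any set of $L\cdot\Gamma-p+1\ge0$ points of $\Gamma$. ∎

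**Proposition 7.** *On a smooth quadric $Q$, the space $W_Q(E_p(m))$ interpolates for all $(p,m)\ne(1,1)$.*

*Proof.* Write $Q=\{q=0\}=\mathbb P^1\times\mathbb P^1$, so that $V$ has the basis $x_{ij}=s_it_j$. Put $E_p(a,b)=E_p\otimes\mathcal O_Q(a,b)$. There are exact sequences
$$0\to E_1(a,b)\to V\otimes\mathcal O(a,b)\to\mathcal O(a+1,b+1)\to0,$$
$$0\to\mathcal O(a-2,b-2)\to V^*\otimes\mathcal O(a-1,b-1)\to E_2(a,b)\to0 .$$
We claim that the following six bundles are good.

| bundle | $E_1(0,0)$ | $E_1(1,0)$ | $E_1(1,1)$ | $E_2(1,0)$ | $E_2(1,1)$ | $E_2(2,1)$ |
|---|---|---|---|---|---|---|
| $h^0$ | 0 | 2 | 7 | 0 | 4 | 8 |

For the first three, the first sequence is exact on global sections. For the last three, the left term of the second sequence has no cohomology. This gives $H^1=0$ and the listed values of $h^0$. It remains to check interpolation in the four nonzero cases, using (I1) and (I2).

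* $E_1(1,0)$. The two sections $x_{0j}\otimes s_1-x_{1j}\otimes s_0$, for $j=0,1$, are independent at every point.

* $E_1(1,1)$. A section is a bilinear form $\phi$ on $V^*$ with $\phi(v,v)=c\,q(v)$ for some constant $c$. It vanishes at $[x]$ exactly when $\phi(\cdot,x)=0$. Choose $[x],[y]\in Q$ spanning a line not contained in $Q$. If $\phi$ vanishes at both points, then $cq$ vanishes on that line, so $c=0$. Thus $\phi$ is an alternating form on the two-dimensional space $V^*/\langle x,y\rangle$. The two points therefore cut the dimension from $7$ to $1$.

* $E_2(1,1)=M^\vee|_Q$. Its four sections generate every fibre.

* $E_2(2,1)$. A section is $v_0s_0+v_1s_1$ with $v_0,v_1\in V^*$. It vanishes at $[x]$ exactly when its value there lies in $kx$. Choose non-collinear points $[x],[y],[z]\in Q$ with $(s_0:s_1)$ equal to $(1:0)$, $(0:1)$, $(1:1)$ respectively. Vanishing at the first two means $v_0\in kx$ and $v_1\in ky$, which cuts the dimension from $8$ to $2$. The third condition, $v_0+v_1\in kz$, then forces $v_0=v_1=0$.

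Smooth curves of class $(1,2)$ or $(2,1)$ are twisted cubics. By Corollary 6, if $E_p(a,b)$ is good and $a,b\ge0$, then $E_p(a+1,b+2)$ and $E_p(a+2,b+1)$ are good. Hence so is $E_p(a+3,b+3)$.

The six cases now show that $E_1(m,m)$ is good for $m=0,1,2$, and that $E_2(m,m)$ is good for $m=1,2,3$. So $E_p(m,m)$ is good for all $m\ge1$, and (3) gives the proposition for these $m$. For $m\le0$ the space $W_Q(E_p(m))$ is zero by (2). ∎

**Corollary 8 (quartics).** *Let $e\ge4$. On a general quartic surface,* (MRC) *holds for $n$ general points whenever $\dim A_{e-1}<n\le\dim A_e$.*

*Proof.* By Proposition 7, the spaces $W_Q(E_p(e))$ and $W_Q(E_p(e-2))$ interpolate. By Lemma 4, $W_S(E_p(e))$ interpolates on a general quartic $S$, for $p=1,2$. Apply Lemma 2. ∎

## 5. All degrees and all cardinalities

Fix a smooth cubic surface $T$, with hyperplane class $H$.

**Proposition 9.** *For $m\ge2$, the bundle $F=E_p(m)|_T$ is good. Moreover, a general curve $C\in|mH|$ contains a finite set $Z$ such that $F|_C(-Z)$ has no cohomology.*

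*Proof.* The surface $T$ is the blow-up of $\mathbb P^2$ at six points (see [Ha, V.4]). Let $\ell$ be the pullback of a line. Split the six exceptional curves into two triples, with sums $a$ and $b$, so that $H=3\ell-a-b$. Quadratic transformations centred alternately at the two triples give further presentations of $T$ as a blow-up. Their line classes are successively
$$2\ell-a,\qquad 4\ell-2a-b,\qquad 5\ell-2a-2b,$$
and we may also exchange $a$ and $b$. Every such line class has self-intersection $1$, and its general member is a twisted cubic. Now
$$2H=\ell+(5\ell-2a-2b),\qquad 3H=\ell+(4\ell-2a-b)+(4\ell-a-2b).$$
So for every $m\ge2$, the system $|mH|$ contains a sum $C_0=\Gamma_1+\dots+\Gamma_m$ of distinct twisted cubics with $\Gamma_i^2=1$.

By (2), neither $E_p$ nor $E_p(-3)$ has any cohomology. Hence $E_p|_T$ has none, and in particular it is good. The line bundle $L_i=\mathcal O_T(\Gamma_1+\dots+\Gamma_i)$ satisfies $L_i\cdot\Gamma_i\ge1$. Applying Corollary 6 for $i=1,\dots,m$ shows that $F$ is good.

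In step $i$, choose the points on $\Gamma_i$ away from the other $\Gamma_j$. Together they form a set $Z_0$ of smooth points of $C_0$. By the last assertion of Lemma 5, applied at each step, $H^0(F)\to F|_{Z_0}$ is onto with kernel $H^0(E_p|_T)=0$.

Bijectivity of this map is an open condition on the points. As in Lemma 3, the space of curves in $|mH|$ with a tuple of distinct smooth points is smooth over $|mH|$. So a general $C\in|mH|$, which is smooth by Bertini's theorem, contains a set $Z$ for which $H^0(F)\to F|_Z$ is bijective. Since $F(-C)\cong E_p|_T$ has no cohomology, we have $H^0(F|_C)=H^0(F)$ and $H^1(F|_C)=H^1(F)=0$. Therefore $F|_C(-Z)$ has no cohomology. ∎

**Proof of Theorem 1.**

*Step 1. For fixed $d\ge2$ and $E=E_p(m)\ne E_1(1)$, the space $W_S(E)$ interpolates on a general surface $S$ of degree $d$.*

For $m\le0$ the space is zero. For $E=E_2(1)=M^\vee$ it has dimension $4$ and generates every fibre, so (I2) applies. Let $m\ge2$, and argue by induction on $d$.

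* For $d=2$, use Proposition 7.
* For $d=3$ and $E\ne E_1(2)$, use Proposition 9 and (3).
* For $d\ge4$ and $E\ne E_1(3)$, apply Lemma 4 with $d_1=2$ and $d_2=d-2$.

In the two omitted cases, $E=E_1(m)$ with $m\in\{2,3\}$ and $m<d$. Apply Lemma 4 with $d_1=m$ and $d_2=d-m$. The space $W_1$ interpolates by induction, and $W_2=0$ because $H^0(E_1)=0$.

*Step 2. One open set of surfaces works for all $m\ge2$.*

Consider the smooth surfaces $S$ of degree $d$ with the following properties for $p=1,2$:

* (i) $W_S(E_p(m))$ interpolates for $2\le m\le d+2$;
* (ii) $C=S\cap T$ is a smooth curve, and it contains a finite set $Z_p$ such that $E_p(d)|_C(-Z_p)$ has no cohomology.

Surfaces of degree $d$ cut out the complete system $|dH|$ on $T$. So by Step 1 and Proposition 9, these finitely many conditions hold on a nonempty open set. Fix $S$ in this set.

By (2), (3) and (i), the bundle $E_p(m)|_S$ is good for $m=d,d+1,d+2$. For $m\ge d+3$, let $Z$ be the union of $Z_p$ and a general divisor in $|\mathcal O_C(m-d)|$. Then
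$$E_p(m)|_C(-Z)\cong E_p(d)|_C(-Z_p)$$
has no cohomology. Since $C\in|\mathcal O_S(3)|$, Lemma 5 shows that $E_p(m)|_S$ is good whenever $E_p(m-3)|_S$ is. By induction it is good for all $m\ge d$. Together with (3) and (i), this shows that $W_S(E_p(m))$ interpolates for all $m\ge2$.

*Step 3. Conclusion.*

If $n\ge5$, then $e\ge2$, and (MRC) follows from Step 2 and Lemma 2. If $n=3$ or $4$, then $e=1$ and $\dim (I_X)_1\le1$. Hence $\beta_{2,2}=\beta_{3,3}=0$, and (MRC) holds again. ∎

## References

[AFO] M. Aprodu, G. Farkas, A. Ortega, *Minimal resolutions, Chow forms and Ulrich bundles on K3 surfaces*, J. Reine Angew. Math. 730 (2017), 225–249.

[BG] E. Ballico, A. V. Geramita, *The minimal free resolution of the ideal of $s$ general points in $\mathbb P^3$*, CMS Conf. Proc. 6 (1986), 1–10.

[BMMN] M. Boij, J. Migliore, R. M. Miró-Roig, U. Nagel, *The Minimal Resolution Conjecture on a general quartic surface in $\mathbb P^3$*, J. Pure Appl. Algebra 223 (2019), 1456–1471; arXiv:1707.05646.

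[Ca] M. Casanellas, *The minimal resolution conjecture for points on the cubic surface*, Canad. J. Math. 61 (2009), 29–49.

[FL] G. Farkas, E. Larson, *The minimal resolution property for points on general curves*, arXiv:2209.11308.

[FMP] G. Farkas, M. Mustață, M. Popa, *Divisors on $\mathcal M_{g,g+1}$ and the Minimal Resolution Conjecture for points on canonical curves*, Ann. Sci. École Norm. Sup. 36 (2003), 553–581.

[GMR] S. Giuffrida, R. Maggioni, A. Ragusa, *Resolutions of generic points lying on a smooth quadric*, Manuscripta Math. 91 (1996), 421–444.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[Hi] A. Hirschowitz, *La méthode d'Horace pour l'interpolation à plusieurs variables*, Manuscripta Math. 50 (1985), 337–388.

[HS] A. Hirschowitz, C. Simpson, *La résolution minimale de l'idéal d'un arrangement général d'un grand nombre de points dans $\mathbb P^n$*, Invent. Math. 126 (1996), 467–503.

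[MP] J. Migliore, M. Patnott, *Minimal free resolutions of general points lying on cubic surfaces*, J. Pure Appl. Algebra 215 (2011), 1737–1746.

[MRP] R. M. Miró-Roig, J. Pons-Llopis, *Minimal free resolution for points on surfaces*, J. Algebra 357 (2012), 304–318.

[Mu] M. Mustață, *Graded Betti numbers of general finite subsets of points on projective varieties*, Le Matematiche 53 (1998), suppl., 53–81.
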